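\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{cor}[ttt]{Corollary}
\newtheorem{prop}[ttt]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[ttt]{Definition}

\begin{document}

\begin{center}
{\bf\Large Groups recognizable by spectrum whose socle is\\[2pt] a large power of a fixed simple group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

{\small{\bfseries Abstract:} Let $L=PSL_d(2)$, where $d\ge2^{15}$ is a power of~$2$. We prove that for every sufficiently large $k$ there is a finite group with socle $L^k$ that is determined, among all finite groups, by the set of its element orders. This solves Problem~20.58(b) of the Kourovka Notebook, which asks for one simple group $L$ and infinitely many~$k$. Our groups are direct products of a bounded power of $L$ and three wreath products $L\wr PSL_2(p)$. The factors $PSL_2(p)$ are recovered from cocliques of the prime graph, and the socle is recovered from centralizers of elements with few cycles.\vspace{0.2cm}

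{\bfseries Keywords:} finite group, spectrum, recognition by spectrum, prime graph, coclique, socle, wreath product}\vspace{0.5cm}

For a finite group $G$ we write $\omega(G)$ for its {\em spectrum}, the set of element orders, and $\pi(G)$ for the set of primes dividing $|G|$. The {\em prime graph} $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are {\em adjacent} in it when $rs\in\omega(G)$. A set of pairwise non-adjacent primes is a {\em coclique}. The group $G$ is {\em recognizable} if every finite group with the same spectrum is isomorphic to~$G$.

A simple group $L$ has only finitely many recognizable direct powers. Indeed, for $k\ge|\pi(L)|$ the spectrum of $L^k$ consists of all divisors of the exponent of~$L$. Problem~20.58(b) in~\cite{Kou} asks whether there is, nevertheless, a nonabelian simple group $L$ such that $L^k$ is the {\em socle} of a recognizable group for arbitrarily large~$k$. Our aim is to show that there is, and that all but finitely many $k$ can be attained with the same~$L$ (Theorem~\ref{main} and Corollary~\ref{answer}).

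We start from the approach of Vasil'ev and Vdovin~\cite{VV}. Adjacency in a group of Lie type is decided by the multiplicative orders of the field size modulo the primes, and the resulting cocliques locate the simple group inside any group with the same spectrum. The prime graph of $L^k$ is complete for $k>1$, so we use cocliques of a group that permutes the factors of~$L^k$. Section~\ref{prel} collects the tools, and Section~\ref{groups} constructs the groups. Sections~\ref{top} and~\ref{bottom} prove that they are recognizable. Earlier results on groups with non-simple socle are discussed in Section~\ref{earlier}, and the solution of the problem is derived in Section~\ref{appl}.

\section{Preliminaries}\label{prel}

All groups are finite. The exponent of $G$ is $\exp(G)$, and $n_r$ is the $r$-part of an integer~$n$. If $S$ is a chief factor of $H$, then $C_H(S)$ is the kernel of the action of $H$ on~$S$. Groups of Lie type and their base fields are denoted as in~\cite{VV}. We rely on the classification of finite simple groups, in particular on the solvability of their outer automorphism groups. We also use the standard facts on coprime action: invariant Sylow subgroups exist, and fixed points in a quotient lift to fixed points.

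Let $p>11$ be a prime, $p\equiv3\pmod4$, and $n=(p-1)/2$. The following properties of $T=PSL_2(p)$ are classical (see \cite[Ch.~II, \S8]{Hup}).
\begin{itemize}
\item The order of $T$ is $pn(p+1)$, and $\omega(T)$ consists of the divisors of $p$, $n$ and $(p+1)/2$.
\item A Borel subgroup is a maximal subgroup of $T$ and is a Frobenius group of order $pn$ with cyclic complement. No subgroup of $T$ has index~$p$.
\item On the projective line, an element of order $p$ has two cycles and an element of order $n$ has four. Here and below fixed points count as cycles.
\item These elements generate their own centralizers in $T$. Their centralizers in $\Aut(T)=PGL_2(p)$ are cyclic of orders $p$ and $p-1$ respectively.
\end{itemize}

The first lemma is the part of the adjacency criterion that we need.

\begin{lem}\label{criterion} {\em (see \cite[Propositions~3.1 and~3.2]{VV})}
Let $S$ be a simple group of Lie type with base field $GF(q)$ of characteristic $p>3$. Suppose that a prime $r>3$ divides $q^2-1$ and is not adjacent to $p$ in $GK(S)$. Then $S=A_1(q)$, or $S=A_2(q)$ and $r$ divides $q+1$, or $S={}^2A_2(q)$ and $r$ divides~$q-1$.
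\end{lem}

\begin{lem}\label{three} {\em (see \cite[Lemma~1.1]{Vas})}
Let $1=N_0\le N_1\le N_2\le N_3=H$ be a normal series, and let $r_1,r_2,r_3$ be distinct primes such that $r_i$ divides $|N_i/N_{i-1}|$. Then $\{r_1,r_2,r_3\}$ is not a coclique of~$GK(H)$.
\end{lem}

\begin{lem}\label{product}
Let $S_1,\dots,S_j$ be distinct factors of a chief series of $H$, all of them nonabelian simple, and let $K=\bigcap_iC_H(S_i)$. Then
$$S_1\times\dots\times S_j\le H/K\le\Aut(S_1)\times\dots\times\Aut(S_j).$$
\end{lem}

\begin{proof}
The last term $E$ of the derived series of $H$ induces on each $S_i$ exactly its inner automorphisms. Suppose that $S_i=M/N$ lies below $S_{i'}$ in the series. Then the last term of the derived series of $M$ lies in $E$ and centralizes $S_{i'}$, but does not centralize~$S_i$. So the maximal normal subgroups $C_E(S_i)$ of $E$ are distinct, and $E$ maps onto $S_1\times\dots\times S_j$.
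\end{proof}

\begin{lem}\label{coclique}
Let $\rho$ be a coclique of size three in $GK(H)$. In a given chief series of $H$, exactly one factor $S$ has order divisible by two or more primes from~$\rho$. This factor is a nonabelian simple group, and at most one prime from $\rho$ divides~$|H|/|S|$.
\end{lem}

\begin{proof}
By Lemma~\ref{three}, the three primes cannot be assigned to three distinct factors whose orders they divide. Hence some factor $S$ has order divisible by two of them. These two primes are non-adjacent, so $S$ is nonabelian and simple. If there were a second such factor $S'$, then $S\times S'$ would be a section of $H$ by Lemma~\ref{product}, and two primes from $\rho$ would be adjacent.

Suppose that two primes from $\rho$ divide $|H|/|S|$. They divide the orders of factors $V$ and $V'$ other than $S$. Each of these factors involves only one prime from~$\rho$. So $V\ne V'$, and the third prime divides the order of a third factor, which is impossible.
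\end{proof}

\begin{lem}\label{frobenius}
Let $U\langle y\rangle$ be a Frobenius group with kernel $U$ of prime order $p$ and complement $\langle y\rangle$ of order $w$. Suppose that it acts on a nonzero vector space $V$ of characteristic other than $p$, and that $C_V(U)=0$. Then $1+y+\dots+y^{w-1}$ is nonzero on~$V$. In particular, $C_V(y)\ne0$.
\end{lem}

\begin{proof}
Over the algebraic closure, $V$ is the direct sum of the eigenspaces of $U$, and $\langle y\rangle$ permutes them semiregularly. The image of the operator in question is fixed by~$y$.
\end{proof}

\begin{lem}\label{fixed}
\begin{itemize}
\item[{\em 1.}] {\em (Hall--Higman, Shult; see \cite[(36.2)]{Asch})} Let $r,s,p$ be distinct primes, where $s$ is odd and is not a Fermat prime. Let an element $z$ of order $s$ act nontrivially on an $r$-group $R$, and let $V$ be a faithful $R\langle z\rangle$-module in characteristic~$p$. Then $C_V(z)\ne0$.
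\item[{\em 2.}] {\em (Gluck \cite{Glu})} There is an absolute constant $\gamma$ with the following property. If $Q$ is a quasisimple group and $Q/Z(Q)$ is of Lie type with base field $GF(q)$, then $|\chi(g)|\le\gamma q^{-1/2}\chi(1)$ for every nontrivial irreducible complex character $\chi$ of $Q$ and every noncentral~$g\in Q$.
\end{itemize}
\end{lem}

\begin{lem}\label{quasisimple}
Let $S=M/N$ be a nonabelian simple factor of a chief series of~$H$. Let $s>3$ be a prime that is congruent to $3$ modulo $4$ and divides $|S|$ but not $|H|/|S|$. Denote by $J$ the subgroup generated by all elements of order $s$ in~$H$. Suppose that a prime $p\ne s$ divides $|C_H(S)|$ and is not adjacent to $s$ in $GK(H)$. Then $H$ has a chief factor $V$ such that
\begin{itemize}
\item[{\em 1.}] $V$ is a $p$-group, and $C_V(z)=1$ for every element $z$ of order~$s${\em;}
\item[{\em 2.}] $J/C_J(V)$ is a quasisimple group with simple quotient $S$, and its center is the $\{p,s\}'$-group $(J\cap N)/C_J(V)$.
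\end{itemize}
\end{lem}

\begin{proof}
Clearly $J\le M$ and $J/(J\cap N)\simeq S$. The group $J$ is perfect, because $H$ has no composition factor of order~$s$. Since $C_H(S)/N$ commutes with $M/N$, its order is prime to~$p$. So $p$ divides $|N|$. Let $V$ be the highest factor of the series below $S$ whose order is divisible by $p$, and let $z$ be any element of order~$s$. As $N$ is an $s'$-group, the fixed points of $z$ on $V$ lift to $H$. Hence $C_V(z)$ is a $p'$-group.

Suppose that $V$ is nonabelian. If $z$ moved a simple direct factor of $V$, it would centralize a diagonal copy of this factor. Therefore $J$ normalizes all these factors and, being perfect, induces inner automorphisms on them. But $V$ is an $s'$-group, so $z$ acts trivially on $V$, a contradiction. This proves the first statement.

Let $Y$ be the image of $J\cap N$ in $J/C_J(V)$. It is a $\{p,s\}'$-group by the choice of~$V$. For every prime $r$ it has a $z$-invariant Sylow $r$-subgroup, and $z$ centralizes this subgroup by Lemma~\ref{fixed}(1). Thus every element of order $s$ centralizes $Y$, and $Y$ is central in the nontrivial perfect group $J/C_J(V)$. The second statement follows.
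\end{proof}

We also need the three primes theorem for arithmetic progressions. For an integer $X$ and a prime $r$, put $\sigma_r(X)=1-(r-1)^{-2}$ if $r$ divides $X$, and $\sigma_r(X)=1+(r-1)^{-3}$ otherwise.

\begin{lem}\label{vinogradov} {\em (Ayoub \cite{Ayo}, Zulauf \cite{Zul}; for the uniformity see \cite[\S1]{LZ})}
Let $X$ be odd, let $h\le(\log X)^5$ be even, and let $a_1,a_2,a_3$ be prime to $h$ with $a_1+a_2+a_3\equiv X\pmod h$. As $X\to\infty$, the number of triples of primes with $p_1+p_2+p_3=X$ and $p_i\equiv a_i\pmod h$ is
$$(1+o(1))\,\frac{h}{\varphi(h)^3}\prod_{r\nmid h}\sigma_r(X)\cdot\frac{X^2}{2\log^3X},$$
uniformly in $h$ and the~$a_i$.
\end{lem}

\section{The groups and their spectra}\label{groups}

Fix a nonabelian simple group $L$. Choose distinct primes $s_0,s_1,s_2,s_3$ that are greater than $7$, are congruent to $3$ modulo $4$, and do not divide $|L|$. Let $b$ be the largest of $5s_0$, $s_1$, $s_2$, $s_3$ and the prime divisors of $|\Aut(L)|$. Note that $b\ge55$. From now on $X$ is an integer that is sufficiently large in terms of these data. Implied constants may depend on these data but not on~$X$.

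\begin{df}\label{admissible}
Let $j\in\{1,3\}$ and let $p_1,\dots,p_j$ be primes. Put $n_i=(p_i-1)/2$ and $T_i=PSL_2(p_i)$. We call $(p_1,\dots,p_j)$ {\em admissible} (for $X$) if the following hold for all $i$ and all $i'\ne i$ in $\{1,\dots,j\}$:
\begin{itemize}
\item[(A1)] $X^{3/4}\le p_i\le X$, and all prime divisors of $n_i$ exceed $b$;
\item[(A2)] $s_i$ divides $p_i+1$ and does not divide $|T_{i'}|$, while $s_0$ does not divide~$|T_i|$;
\item[(A3)] $p_in_i$ is prime to $|T_{i'}|$;
\item[(A4)] no prime divisor of $|T_{i'}|$ is congruent to $\pm1$ modulo $p_i$;
\item[(A5)] $p_i$ divides none of the numbers $r^a-1$, where $r\ge2$ and $a\ge1$ are integers with $r\le X^{1/2}$ and $r^a\le X^{25s_0}$.
\end{itemize}
\end{df}

By (A1), $n_i$ is odd, so $p_i\equiv3\pmod4$.

\begin{prop}\label{primes}
\begin{itemize}
\item[{\em 1.}] There is a constant $\kappa>0$ such that every large $X\equiv9\pmod{12}$ is the sum of at least $\kappa X^2/\log^3X$ admissible triples.
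\item[{\em 2.}] For every large $X$ there is an admissible tuple with $j=1$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $h$ be four times the product of the odd primes not exceeding $b$. We first choose residues $a_1,a_2,a_3$ modulo $h$ with sum~$X$. Modulo $12$ take all of them equal to~$11$. Modulo $5$ take them in $\{2,3,4\}$; sums of three such residues cover all classes. For a prime $r$ with $7\le r\le b$, more than half of the residues modulo $r$ differ from $0,\pm1$, so every residue is a sum of two of them. Hence modulo $r$ we can take all $a_i$ different from $0,\pm1$, except that we take $a_i\equiv-1$ when $r=s_i$ with $1\le i\le 3$.

Let $R$ be the number of triples of primes with sum $X$ and $p_i\equiv a_i\pmod h$. By Lemma~\ref{vinogradov}, $R$ has order of magnitude $X^2/\log^3X$. Only $O(X^{7/4})$ of these triples have a member less than $X^{3/4}$, and we discard them. The remaining ones satisfy (A1) and~(A2).

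There are $O(X^{1/2}\log X)$ pairs $(r,a)$ as in (A5), and each $r^a-1$ has $O(1)$ prime divisors that are at least $X^{3/4}$. So (A5) excludes $O(X^{1/2}\log X)$ primes and $O(X^{3/2}\log X)$ triples.

If (A4) fails, or if $p_i$ divides $|T_{i'}|$, then
$$p_{i'}+\delta=v(wp_i+\delta')$$
for some $\delta,\delta'\in\{0,\pm1\}$ and positive integers $v,w\le2X^{1/4}$. These parameters together with $p_i$ determine the triple. So this excludes $O(X^{3/2})$ triples.

If (A3) fails for a triple that is still left, then there are $i\ne i'$ and a prime $r>b$ with $p_i\equiv1$ and $p_{i'}\equiv\pm1\pmod r$. For each $r$ there are twelve choices of $i$, $i'$ and the sign. The primes $r>\log^4X$ account for
$$O\Bigl(\sum_{r>\log^4X}X^2/r^2\Bigr)=O(X^2/\log^4X)$$
triples. Let $b<r\le\log^4X$. Each of the twelve choices determines all three primes modulo $hr$, and we may assume that the residues are prime to $r$, since $p_i\ge X^{3/4}$. By Lemma~\ref{vinogradov}, such a choice accounts for at most
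$$(1+o(1))\frac{r}{(r-1)^3\sigma_r(X)}R\le\frac{2R}{r^2}$$
triples. The total over these primes is at most $24R/b<R/2$. Thus at least $R/3$ triples are admissible.

(2) Conditions (A3) and (A4) are vacuous. Fix a reduced residue $a_1$ modulo $h$ as above. The number of primes in $[X^{3/4},X]$ that are congruent to $a_1$ has order of magnitude $X/\log X$, and (A5) excludes only $O(X^{1/2}\log X)$ of them.
\end{proof}

Let $(p_1,\dots,p_j)$ be admissible and let $0\le c\le11$. Define
\begin{equation}\label{defG}
G=L^c\times(L\wr T_1)\times\dots\times(L\wr T_j),
\end{equation}
where $T_i$ acts on the $p_i+1$ points of the projective line. Equivalently, $G=L\wr T$, where $T=T_1\times\dots\times T_j$ acts on the disjoint union of $j$ projective lines and $c$ fixed points. This action is faithful, so the socle of $G$ is $L^k$ with $k=c+\sum_i(p_i+1)$.

Denote by $\mathcal U$ the set of the $2^j$ products $u=u_1\cdots u_j$ with $u_i\in\{p_i,n_i\}$. For $u\in\mathcal U$ put
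$$m(u)=c+2j+2\,|\{i\mid u_i=n_i\}|.$$
Thus $m(u)\le23$. The numbers $p_1,n_1,\dots,p_j,n_j$ and $|\Aut(L)|$ are pairwise coprime.

\begin{prop}\label{spectrum}
The group $G$ has the following properties.
\begin{itemize}
\item[{\em 1.}] The prime $s_0$ does not divide $|G|$, and all element orders of $G$ are at most~$X^4$.
\item[{\em 2.}] If a prime $\ell$ divides $n_i$, then $\{p_i,\ell,s_i\}$ is a coclique of $GK(G)$, and $\ell\cdot(n_i)_\ell\notin\omega(G)$.
\item[{\em 3.}] If $u\in\mathcal U$, then $\{v\mid uv\in\omega(G)\}=\omega(L^{m(u)})$.
\end{itemize}
\end{prop}

\begin{proof}
The first statement follows from (A2) and the bound $\exp(L)p_1\cdots p_j\le X^4$. The primes $p_i,\ell,s_i$ divide neither $|L|$ nor $|T_{i'}|$ for $i'\ne i$. So the second statement reduces to the same statement for $T_i$, where it is clear from~$\omega(T_i)$.

Let $x\in G$ have order $u$. By the Schur--Zassenhaus theorem we may assume that $x\in T$. By (A3), its component in $T_i$ has order $u_i$. Hence $C_T(x)=\langle x\rangle$, and $x$ has exactly $m(u)$ cycles on the factors of the socle. Therefore $C_G(x)\simeq\langle x\rangle\times L^{m(u)}$. Every element of order $uv$ centralizes an element of order $u$, and the third statement follows.
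\end{proof}

\section{Composition factors detected by cocliques}\label{top}

In this section and the next, $G$ is the group~\eqref{defG} and $H$ is a group with $\omega(H)=\omega(G)$. We fix a chief series of~$H$.

\begin{prop}\label{bounded}
Let $S$ be a nonabelian composition factor of~$H$. Then $|\Out(S)|<X^{3/4}$. If $|S|\ge X^{1/2}$, then $S$ is of Lie type with base field $GF(q)$, and the following hold.
\begin{itemize}
\item[{\em 1.}] $\gamma^2b^2<q\le X^5$, where $\gamma$ is the constant from Lemma~{\em\ref{fixed}}.
\item[{\em 2.}] Every prime divisor of $|S|$ other than the characteristic divides $q^e-1$ for some $e\le5s_0$.
\end{itemize}
\end{prop}

\begin{proof}
Since $s_0$ does not divide $|S|$, the alternating group of degree $s_0$ is not a section of~$S$. So an alternating $S$ has degree less than $s_0$, and a classical $S$ has dimension at most $2s_0+1$. Consequently, either $|S|$ is bounded or $S$ is of Lie type and of bounded rank. In the latter case the order formulas give the second statement, with $e\le\max\{4s_0+2,30\}$.

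A simple group of Lie type has an element of order at least $(q-1)/2$. Hence $q\le X^5$ by Proposition~\ref{spectrum}(1), and $|\Out(S)|=O(\log X)$. Finally, as the rank is bounded, $|S|\ge X^{1/2}$ forces $q$ to grow with~$X$.
\end{proof}

\begin{prop}\label{factors}
For each $i$ the chief series of $H$ has a factor $S_i\simeq T_i$. For every prime divisor $\ell$ of $n_i$, at most one of $p_i,\ell,s_i$ divides $|H|/|S_i|$.
\end{prop}

\begin{proof}
Write $p,n,s$ for $p_i,n_i,s_i$. For a prime divisor $\ell$ of $n$, let $S(\ell)$ be the factor that Lemma~\ref{coclique} attaches to the coclique $\{p,\ell,s\}$. Fix one such $\ell$ and put $S=S(\ell)$.

(1) {\em The prime $p$ divides $|S|$.}

Assume the contrary. Then $p$ divides $|H|/|S|$, so $s$ divides $|S|$ and does not divide $|H|/|S|$. Let $\ell'$ be any prime divisor of $n$. If $S(\ell')\ne S$, then $|S(\ell')|$ is prime to $s$ and hence divisible by $p$, and Lemma~\ref{product} makes $p$ and $s$ adjacent. So $S(\ell')=S$, and $\ell'$ does not divide $|H|/|S|$. It follows that $n$ divides $|S|$, and Proposition~\ref{bounded} applies to~$S$.

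Since $p>|\Out(S)|$, the prime $p$ divides $|C_H(S)|$. Take $J$ and $V$ from Lemma~\ref{quasisimple}. The quasisimple group $Q=J/C_J(V)$ is a $p'$-group, so the Brauer character of $V$ is an ordinary character of~$Q$. Let $\chi$ be an irreducible constituent of it, and let $z$ be the image in $Q$ of an element of order $s$. By Lemma~\ref{fixed}(2),
$$\frac1s\sum_{a=0}^{s-1}\chi(z^a)\ge\chi(1)\Bigl(\frac1s-\frac{\gamma}{\sqrt q}\Bigr)>0.$$
Thus $C_V(z)\ne1$, a contradiction.

(2) {\em The group $S$ is of Lie type in characteristic $p$.}

By (1) and Proposition~\ref{bounded}, $S$ is of Lie type with base field $GF(q)$, where $q=r^f$ and $r$ is a prime. Assume that $r\ne p$, and let $a$ be the multiplicative order of $r$ modulo~$p$. We have $r\in\pi(G)$. If $r$ divides $|T_{i'}|$ with $i'\ne i$, then $a>2$ by~(A4). If $r$ divides $|L||T_i|$, then $r<p-1$, and again $a>2$.

As $a$ divides $2n$, it has a prime divisor greater than~$b$. On the other hand, $a$ divides $fe$ for some $e\le5s_0\le b$. Hence $f>b$. Now $q\le X^5$ yields $r\le X^{1/2}$ and $r^a\le q^e\le X^{25s_0}$, contrary to~(A5).

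(3) {\em We have $S\simeq A_1(q)$.}

The group $S$ contains $SL_2(q)$ or $PSL_2(q)$. So $\{p,\ell,s\}\subseteq\pi(S)$, and this set is a coclique of $GK(S)$. The prime $\ell$ divides $q-1$. If $s$ also divided $q-1$, then $\ell$ and $s$ would be adjacent. Therefore $s$ divides $q+1$. Applying Lemma~\ref{criterion} to both $\ell$ and $s$, we obtain $S\simeq A_1(q)$.

(4) {\em We have $q=p$.}

By now, for each $i$ we have found a factor $S_i\simeq A_1(q_i)$, where $q_i$ is a power of~$p_i$. These factors are pairwise non-isomorphic, so their direct product is a section of $H$ by Lemma~\ref{product}. Fix $i$, and let $u\in\mathcal U$ be any product with $u_i=n_i$. This section has an element whose order is divisible by both $u$ and $(q_i-1)/2$. By Proposition~\ref{spectrum}(3), the number $(q_i-1)/2$ divides $u\exp(L)$. The greatest common divisor of all such $u$ is $n_i$. Hence $(q_i-1)/(p_i-1)$ divides $\exp(L)$, which is less than $p_i$. So $q_i=p_i$.

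Finally, $|S_i|$ is divisible by $p_i$, by $s_i$ and by every prime divisor $\ell$ of $n_i$. So $S_i=S(\ell)$ for all these $\ell$, and Lemma~\ref{coclique} gives the last assertion.
\end{proof}

\section{Centralizers and the socle}\label{bottom}

We now assume in addition that
\begin{equation}\label{hyp}
L^{m(u)}\textit{ is recognizable for every }u\in\mathcal U.
\end{equation}
Put $K=\bigcap_iC_H(S_i)$. By Lemma~\ref{product} we may write
$$T\le H/K\le PGL_2(p_1)\times\dots\times PGL_2(p_j).$$

\begin{prop}\label{centralizer}
Let $u\in\mathcal U$ be prime to $|K|$, and let $x\in H$ have order~$u$. Then
\begin{itemize}
\item[{\em 1.}] $C_H(x)=\langle x\rangle\times C_K(x)$ and $C_K(x)\simeq L^{m(u)}${\em;}
\item[{\em 2.}] if $N\le M\le K$ are normal subgroups of $H$, then $C_{M/N}(x)$ is a direct power of $L$, possibly trivial.
\end{itemize}
\end{prop}

\begin{proof}
By (A3), $\langle x\rangle$ is a Hall subgroup of~$H$. So $C_H(x)=\langle x\rangle\times D$ with $|D|$ prime to $u$. By Wielandt's theorem on nilpotent Hall subgroups, all subgroups of order $u$ in $H$ are conjugate. Hence
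$$\omega(D)=\{v\mid uv\in\omega(H)\}=\omega(L^{m(u)}),$$
and $D\simeq L^{m(u)}$ by~\eqref{hyp}. The centralizer of $xK$ in $H/K$ is abelian and $D$ is perfect, so $D=C_K(x)$. Finally, $C_{M/N}(x)\simeq C_M(x)/C_N(x)$, and both $C_M(x)$ and $C_N(x)$ are normal in~$D$.
\end{proof}

\begin{prop}\label{coprime}
The order of $K$ is prime to every $p_in_i$, and $H/K=T$.
\end{prop}

\begin{proof}
(1) By Proposition~\ref{factors}, for each $i$ at least one of the numbers $p_i$ and $n_i$ is prime to $|K|$. So Proposition~\ref{centralizer} applies to some $u\in\mathcal U$. Its second statement shows that no section $M/N$ of $K$, with $M$ and $N$ normal in $H$, has order~$2$.

Suppose that $p_i$ divides $|K|$. Then $s_i$ does not divide $|H|/|S_i|$. Apply Lemma~\ref{quasisimple} to $S_i=M/N$ with $s=s_i$ and $p=p_i$. The group $J/C_J(V)$ is $PSL_2(p_i)$ or $SL_2(p_i)$.

The absolutely irreducible modules for $PSL_2(p_i)$ in characteristic $p_i$ are even symmetric powers of the natural $SL_2(p_i)$-module. Every semisimple element has eigenvalue $1$ on each of them. So the first case contradicts Lemma~\ref{quasisimple}(1).

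In the second case $(J\cap N)/C_J(V)$ has order~$2$. For $i'\ne i$ the prime $s_i$ does not divide $|\Aut(S_{i'})|$, so $J$ centralizes~$S_{i'}$. Also $N$ centralizes $S_i$. Hence $J\cap N\le K$, and we have a section of the kind just excluded. Thus no $p_i$ divides~$|K|$.

(2) Suppose that a prime divisor $\ell$ of $n_i$ divides $|K|$. Let $R$ be a Sylow $\ell$-subgroup of $K$, and put $w=(n_i)_\ell$. By the Frattini argument, $N_H(R)$ maps onto $H/K$, so it contains a subgroup $U$ of order~$p_i$. By (1) and the Frattini argument again, $N_H(R)\cap N_H(U)$ maps onto the normalizer of $UK/K$ in $H/K$. Hence it contains an $\ell$-element $y$ that induces an automorphism of order $w$ on~$U$. Since $\ell w\notin\omega(H)$, the order of $y$ is~$w$.

The Frobenius group $U\langle y\rangle$ acts on $W=\Omega_1(Z(R))$, and $C_W(U)=1$ because $p_i$ and $\ell$ are non-adjacent. By Lemma~\ref{frobenius}, there is $v\in W$ with $(vy)^w\ne1$. Then $vy$ has order $\ell w$, a contradiction.

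(3) We may now apply Proposition~\ref{centralizer} to an element $x$ of order $n_1\cdots n_j$. By coprime action, the centralizer of $xK$ in $H/K$ is $\langle xK\rangle$, which lies in~$T$. But every coset of $T$ in $\prod_iPGL_2(p_i)$ contains an element centralizing $xK$. Therefore $H/K=T$.
\end{proof}

By the Schur--Zassenhaus theorem, $H$ has a subgroup $F=F_1\times\dots\times F_j$ such that $F_i$ maps isomorphically onto a Borel subgroup of~$T_i$. Let $U_i$ be the subgroup of order $p_i$ in~$F_i$. Proposition~\ref{centralizer} now applies to all $u\in\mathcal U$.

Take a chief series of $H$ passing through $K$. Denote by $\Delta$ the set of all simple direct factors of its nonabelian factors below~$K$. The group $H$ acts on~$\Delta$.

\begin{prop}\label{chief}
Every chief factor of $H$ below $K$ is a direct power of~$L$. If $x\in H$ has order $u\in\mathcal U$, then $x$ has nontrivial fixed points on each such factor and has exactly $m(u)$ cycles on~$\Delta$.
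\end{prop}

\begin{proof}
Let $V$ be a chief factor below $K$. Suppose first that $V$ is abelian. We construct nontrivial subgroups $V=V_0\ge V_1\ge\dots\ge V_j$ such that $V_i$ is invariant under $F_{i+1}\times\dots\times F_j$. If $U_i$ has nontrivial fixed points on $V_{i-1}$, let $x_i$ generate~$U_i$. Otherwise let $x_i\in F_i$ have order $n_i$. In either case $V_i=C_{V_{i-1}}(x_i)$ is nontrivial, by Lemma~\ref{frobenius}, and has the required invariance. The order of $x=x_1\cdots x_j$ belongs to $\mathcal U$, and $C_V(x)$ is a nontrivial abelian group. This contradicts Proposition~\ref{centralizer}(2).

So $V$ is a direct power of a nonabelian simple group $S$. Let $x$ have order $u\in\mathcal U$, and suppose that $u$ is prime to $|\Aut(S)|$. Then the stabilizer in $\langle x\rangle$ of a simple factor of $V$ centralizes this factor. Hence $C_V(x)$ is a direct product of copies of $S$, one for each cycle of $x$ on the simple factors.

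By Propositions~\ref{bounded} and~\ref{coprime}, this applies to $u=p_1\cdots p_j$. Proposition~\ref{centralizer}(2) then gives $S\simeq L$. It follows that the previous paragraph applies to every $u\in\mathcal U$. The order of $C_K(x)\simeq L^{m(u)}$ is the product of the numbers $|C_V(x)|$ over the factors $V$ of the series below $K$, so $x$ has $m(u)$ cycles on~$\Delta$.
\end{proof}

\begin{prop}\label{direct}
The group $K$ acts trivially on $\Delta$ and is the direct product of $|\Delta|$ copies of~$L$.
\end{prop}

\begin{proof}
Let $x\in H$ have order $u\in\mathcal U$, and put $m=m(u)$ and $D=C_K(x)\simeq L^m$. By~\eqref{hyp} we have $\omega(L^m)\ne\omega(L^{m+1})$, so $|\pi(L)|>m$. In particular, $L$ does not embed in $\Sym(m)$, and $D$ preserves each of the $m$ cycles of $x$ on~$\Delta$. On each cycle $D$ centralizes a transitive cyclic group, so it induces an abelian group there. Since $D$ is perfect, it acts trivially on~$\Delta$.

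Let $K_0$ be the kernel of the action of $K$ on $\Delta$. Then $C_{K/K_0}(x)=DK_0/K_0=1$. By Proposition~\ref{chief}, $x$ has nontrivial fixed points on every chief factor of $H$ below $K$. Hence $K_0=K$.

The group $K$ has no abelian composition factors, so it is perfect and induces only inner automorphisms on the members of $\Delta$. This gives a homomorphism $K\to L^{|\Delta|}$. Its kernel is a normal subgroup of $H$ that centralizes all factors of the series below $K$. These factors are nonabelian, so the kernel is trivial. The two groups have the same order, and the proposition follows.
\end{proof}

Thus we may identify $\Delta$ with the set of simple direct factors of $K$, and $T=H/K$ acts on it.

\begin{prop}\label{action}
As a $T$-set, $\Delta$ is the disjoint union of the projective lines for $T_1,\dots,T_j$ and of $c$ fixed points.
\end{prop}

\begin{proof}
The groups $F_i$ have pairwise coprime orders. So every $F$-orbit on $\Delta$ is a product $\Gamma_1\times\dots\times\Gamma_j$ of transitive $F_i$-sets. The number of $U_i$-orbits on $\Gamma_i$ divides $n_i$, and it is at most $23$ by Proposition~\ref{chief}. By (A1) it equals~$1$. Hence $\Gamma_i$ is either a point or the affine line of size $p_i$. On the affine line an element of order $p_i$ has one cycle, and an element of order $n_i$ has three.

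For $I\subseteq\{1,\dots,j\}$, let $a_I$ be the number of $F$-orbits in which $\Gamma_i$ is a line exactly for $i\in I$. Given $Y\subseteq\{1,\dots,j\}$, take $x\in F$ whose component in $F_i$ has order $n_i$ for $i\in Y$ and order $p_i$ otherwise. Counting the cycles of $x$ by Proposition~\ref{chief}, we get
$$c+2j+2|Y|=\sum_Ia_I3^{|I\cap Y|}=\sum_{Z\subseteq Y}2^{|Z|}\sum_{I\supseteq Z}a_I.$$
Induction on $|Y|$ shows that the inner sum is $c+2j$ for $Z=\varnothing$, is $1$ for $|Z|=1$, and is $0$ for $|Z|\ge2$. Therefore $a_{\{i\}}=1$, $a_\varnothing=c+j$, and all other $a_I$ vanish. In particular, $|\Delta|=c+\sum_i(p_i+1)$. Moreover, $F_i$ has exactly one nontrivial orbit on $\Delta$, and this orbit consists of the $p_i$ points moved by~$U_i$.

Since $T_i$ is simple, $U_i$ acts nontrivially on each nontrivial $T_i$-orbit. So there is exactly one such orbit $\Delta_i$, and it is $T$-invariant. As $T_i$ has no subgroup of index $p_i$, the set $\Delta_i$ contains a point fixed by~$F_i$. A Borel subgroup is maximal in $T_i$, so $\Delta_i$ is the projective line. The centralizer of $T_i$ in $\Sym(\Delta_i)$ is trivial, and hence the other factors of $T$ act trivially on $\Delta_i$. The remaining $c$ points are fixed by~$T$.
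\end{proof}

\begin{ttt}\label{recognition}
Let $X$ be sufficiently large, let $(p_1,\dots,p_j)$ be admissible, and let $0\le c\le11$. If \eqref{hyp} holds, then the group $G$ defined by~\eqref{defG} is recognizable.
\end{ttt}

\begin{proof}
Let $\omega(H)=\omega(G)$ and keep the above notation. Since $Z(K)=1$ and $T$ acts faithfully on $\Delta$, we have $C_H(K)=1$.

The stabilizer in $T$ of a point of $\Delta$ is either $T$, or the direct product of a Borel subgroup of some $T_i$ and the remaining groups $T_{i'}$. The group $\Out(L)$ is solvable and has order prime to $p_in_i$. So every homomorphism from such a stabilizer to $\Out(L)$ is trivial. It follows that the normalizer in $H$ of a simple factor of $K$ induces only inner automorphisms on this factor.

In each $H$-orbit on $\Delta$ identify one factor with $L$, and carry this identification to the other factors of the orbit by fixed elements of~$H$. Then the image of $H$ in $\Aut(K)$ lies in $L\wr\Sym(\Delta)$. It contains the base group and induces $T$ on $\Delta$. By Proposition~\ref{action}, $H\simeq L\wr T=G$.
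\end{proof}

\section{On recognition of groups with non-simple socle}\label{earlier}

Most work on recognition by spectrum concerns simple groups. It is surveyed in~\cite{Survey}, and the completion of this program is reported in~\cite{GSV}. A basic tool there is the theorem of Vasil'ev~\cite{Vas}, combined with the cocliques computed in~\cite{VV}. That theorem requires a prime that is not adjacent to $2$, and the groups~\eqref{defG} have no such prime. Lemma~\ref{coclique} is the portion of Vasil'ev's argument that survives without this hypothesis.

Far fewer recognizable groups with non-simple socle are known. Mazurov~\cite{Maz2} proved the recognizability of $Sz(2^7)\times Sz(2^7)$, and of the wreath product of $Sz(2^7)$ with the Frobenius group of order $23\cdot11$ acting on $23$ points. Gorshkov and Maslova~\cite{GM} did the same for $J_4\times J_4$. Part~(a) of Problem~20.58, in which the simple group may depend on the exponent, was solved by Yang, Gorshkov, Staroletov and Vasil'ev.

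\begin{ttt}\label{powers} {\em (see \cite{YGSV})}
Let $m$ be a positive integer, and let $d\ge56m^2$ be a power of~$2$. Then the direct power $PSL_d(2)^m$ is recognizable.
\end{ttt}

For a fixed simple group $L$, each of these results gives only finitely many exponents $k$. We know of no earlier result that gives infinitely many.

Our construction is indebted to two of them. Mazurov's wreath product is the model for~\eqref{defG}. The use of a Frobenius group to exclude abelian normal sections, as in Propositions~\ref{coprime} and~\ref{chief}, is also a familiar device from his work. Theorem~\ref{powers} supplies the groups $L$ that satisfy~\eqref{hyp}. What we add is a passage from finitely many recognizable powers of $L$ to socles of unbounded size. The top group $PSL_2(p)$ makes this possible, because its cocliques force it to appear in every isospectral group, while its elements of orders $p$ and $(p-1)/2$ have at most four cycles for every~$p$.

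\section{Applications}\label{appl}

\begin{ttt}\label{main}
Let $L$ be a finite nonabelian simple group.
\begin{itemize}
\item[{\em 1.}] Suppose that $L^m$ is recognizable for $6\le m\le23$. Then there is a constant $\kappa'>0$ such that, for every sufficiently large $k$, there are at least $\kappa'k^2/\log^3k$ pairwise non-isomorphic recognizable groups with socle~$L^k$.
\item[{\em 2.}] Suppose that $L^2$ and $L^4$ are recognizable. Then $L\wr PSL_2(p)$ is recognizable for infinitely many primes~$p$. The socle $L^{p+1}$ of this group is its unique minimal normal subgroup.
\end{itemize}
\end{ttt}

\begin{proof}
(1) Let $c\in\{0,\dots,11\}$ be the residue of $k$ modulo $12$, and put $X=k-c-3$. Then $X\equiv9\pmod{12}$. By Proposition~\ref{primes}(1), at least $\kappa X^2/\log^3X$ admissible triples have sum~$X$. For each of them the group~\eqref{defG} has socle $L^k$. Since $6\le m(u)\le23$ for all $u\in\mathcal U$, it is recognizable by Theorem~\ref{recognition}. Its composition factors determine the set $\{p_1,p_2,p_3\}$, so at most six triples give the same group.

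(2) Take $j=1$ and $c=0$, so that $m(u)\in\{2,4\}$. Apply Proposition~\ref{primes}(2) and Theorem~\ref{recognition} for arbitrarily large~$X$.
\end{proof}

Since $56\cdot23^2<2^{15}$ and $56\cdot4^2<2^{10}$, Theorems~\ref{powers} and~\ref{main} give an affirmative answer to Problem~20.58(b) in the following stronger form.

\begin{cor}\label{answer}
Let $L=PSL_d(2)$, where $d$ is a power of~$2$.
\begin{itemize}
\item[{\em 1.}] If $d\ge2^{15}$, then for all but finitely many positive integers $k$ there is a group with socle $L^k$ that is recognizable by spectrum.
\item[{\em 2.}] If $d\ge2^{10}$, then for infinitely many $k$ there is a recognizable group whose unique minimal normal subgroup is~$L^k$.
\end{itemize}
\end{cor}

We do not obtain an explicit bound for the excluded values of $k$. Finally, we note that Theorem~\ref{main} cannot hold without some hypothesis on~$L$.

\begin{prop}
No group with socle $Sp_6(2)^k$, $k\ge1$, is recognizable.
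\end{prop}

\begin{proof}
Since $\Out(Sp_6(2))=1$, such a group has the form $Sp_6(2)\wr P$ with $P\le\Sym(k)$. The element orders of a wreath product $A\wr P$ are the least common multiples of the numbers $c_1o_1,\dots,c_to_t$, where $c_1,\dots,c_t$ are the cycle lengths of an element of $P$ and $o_1,\dots,o_t\in\omega(A)$. So $\omega(A\wr P)$ depends only on $P$ and $\omega(A)$. The groups $Sp_6(2)$ and $\Omega_8^+(2)$ have the same spectrum~\cite{Maz1}. Hence $Sp_6(2)\wr P$ has the same spectrum as the larger group $\Omega_8^+(2)\wr P$.
\end{proof}

\end{document}
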